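\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title{Blow-up in the doubly parabolic Keller-Segel model\\ with fractional diffusion of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Keller-Segel system in $\R^d$ when the cells disperse by a fractional diffusion of order $0<\alpha<2$ and the chemical obeys a heat equation. No Lyapunov functional is known for this system, and the existence of blow-up was an open question. We prove that finite time blow-up occurs if and only if $\alpha<d$. It then occurs for every mass and every relaxation time of the chemical. On the line we give a concentration criterion which requires no symmetry. In dimension $d\geq2$ the data leading to blow-up are dense among radial data.
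\end{abstract}

\noindent{\bf Keywords.} Chemotaxis, fractional diffusion, doubly parabolic system, global existence, blow-up.

\section{Introduction}

Cells which climb the gradient of a chemical that they secrete tend to gather, while their random motion tends to scatter them. The Keller-Segel model describes this competition. When the random motion includes long jumps, it is natural to model it by a fractional Laplacian \cite{E}. The cell density $\rho$ and the chemical concentration $c$ then solve
\begin{subequations}\label{KS}
\begin{align}
\partial_t\rho&=-\Lambda^\alpha\rho-\nabla\cdot(\rho\nabla c)\,,\quad t>0\,,\quad x\in\R^d\,,\label{KSa}\\
\tau\partial_tc&=\Delta c-\gamma c+\rho\,.\label{KSb}
\end{align}
\end{subequations}
Here $\tau>0$ is the relaxation time of the chemical and $\gamma\geq0$ is its degradation rate. For $0<\alpha<2$ the operator $\Lambda^\alpha$ has symbol $|\xi|^\alpha$, that is,
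\[
\Lambda^\alpha f(x)=C_{d,\alpha}\,\mathrm{p.v.}\int_{\R^d}\frac{f(x)-f(y)}{|x-y|^{d+\alpha}}\,dy\,.
\]

Singularities are known to form in two limiting cases. The first one is $\tau=0$. The interaction is then instantaneous, so it can be symmetrized in the evolution of a moment. Bournaveas and Calvez \cite{BC} obtained blow-up for $d=1$ and $\alpha<1$ by adapting the weight to the heavy tails of the diffusion, and rescaling it until attraction dominates. Results for $d\geq2$ can be found in \cite{BK,LRZ,BKZ,LS}. For $d=\alpha=1$ there is no blow-up on the circle \cite{BG1}.

The second case is $\alpha=2$. After the construction of Herrero and Vel\'azquez \cite{HV}, blow-up criteria were derived from the decay of the free energy \cite{W,MW}; see \cite{MLL,LZ} for recent developments.

Neither approach applies directly when $\tau>0$ and $\alpha<2$. The interaction is delayed, hence not symmetric, and no substitute for the free energy is known. The literature on this case deals with local or small solutions \cite{BW,WZ} and with the limit $\tau\to0$ \cite{AP}. The closest work is that of Burczak and Granero-Belinch\'on \cite{BG2}, on a one-dimensional periodic version of \eqref{KS}. They prove global existence for subcritical diffusion, and for critical diffusion under a smallness condition. They also report simulations which suggest blow-up for weaker diffusion. To our knowledge, no nonnegative solution of \eqref{KS} with $\tau>0$ and $\alpha<2$ has been shown to blow up, in any dimension.

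We determine here the exponents for which this happens. Throughout the paper the data satisfy $0\leq\rho_0\in L^1$ and $\rho_0,c_0\in H^k$ for all $k$. We set
\[
M=\int\rho_0\,dx>0\,,\qquad B=\|\nabla c_0\|_\infty+\|D^2c_0\|_\infty\,.
\]
We denote by $T^*$ the lifespan of the smooth solution. If $T^*$ is finite, then $\|\rho(t)\|_\infty$ is unbounded as $t\to T^*$ (Proposition \ref{prop:local}).

\begin{theorem}[Global existence]\label{th:global}
Let $d=1$ and $1\leq\alpha<2$. Then $T^*=\infty$ for all data.
\end{theorem}

The new case is $\alpha=1$ with large mass. Our main results state that blow-up occurs in all the remaining cases.

\begin{theorem}[Blow-up of concentrated data]\label{th:conc}
\leavevmode
\begin{enumerate}
\item[(i)] Let $d=1$, $0<\alpha<1$ and $0<\theta\leq1$. There is $h_0=h_0(\alpha,\tau,\gamma,M,B,\theta)>0$ with the following property. If $\rho_0$ has mass at least $\theta M$ in some interval of length $h\leq h_0$, then $T^*\leq240\,h/(\theta^4M)$.
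\item[(ii)] Let $d=2$ and $0<\alpha<2$. There are $\varepsilon_*,L>0$ depending only on $\alpha$, and $R_0=R_0(\alpha,\tau,\gamma,M,B)>0$, with the following property. If the data are radial, $\tau M\leq\varepsilon_*$, and $\rho_0$ has mass at least $M/2$ in the ball $B_R$ for some $R\leq R_0$, then $T^*\leq LR^2/M$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Blow-up in any dimension]\label{th:any}
Let $d\geq2$, $0<\alpha<2$ and $\max(1,\alpha)<\kappa<1+\alpha/2$. Let $(\bar\rho,c_0)$ be any radial data, and let $\delta>0$. There is a radial $\rho_0\geq0$, with the same mass as $\bar\rho$ and with $\|\rho_0-\bar\rho\|_1\leq\delta$, such that the solution starting from $(\rho_0,c_0)$ has $T^*\leq\delta$. This solution satisfies
\[
\sup_{t<T^*}\ \sup_{r>0}\ r^{\kappa-d}\int_{B_r}\rho(t,x)\,dx<\infty\,.
\]
\end{theorem}

The starting point is the rescaled moment of \cite{BC}. Since $\alpha<2$, at small scales the chemical relaxes much faster than the cells diffuse. We turn this into a pointwise bound on the lag between $\nabla c$ and the instantaneous field. The moment argument then goes through, as long as the cells do not collapse faster than the chemical relaxes.

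This last condition is automatic in Theorem \ref{th:conc}, but it may fail in general. To prove Theorem \ref{th:any} we show that a certain Morrey norm of the solution cannot have its maximum in a certain interval. Along a path of data which joins the two sides of this gap, some solution must then blow up. Borderline solutions of this kind have a long history for semilinear heat equations \cite{NST,GV}.

Section \ref{sec:GE} introduces the lag and contains the proof of global existence. Section \ref{sec:BU} develops the moment method. Section \ref{sec:any} combines it with a barrier to reach every dimension.

\section{Global existence on the line: proof of Theorem \ref{th:global}}\label{sec:GE}

The change of unknowns $(\rho,c)\mapsto(\lambda^\alpha\rho,\lambda^{\alpha-2}c)(\lambda^\alpha t,\lambda x)$ replaces $(\tau,\gamma)$ by $(\lambda^{2-\alpha}\tau,\lambda^2\gamma)$, and it leaves the three theorems unchanged. We therefore take $\tau=1$ from now on. We first record two tools which hold in any dimension.

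\begin{proposition}[Local theory]\label{prop:local}
System \eqref{KS} has a unique maximal solution, continuous on $[0,T^*)$ with values in every $H^k$. Nonnegativity of $\rho$, mass and radial symmetry are preserved. If $T<T^*$, then data which are close enough in a high Sobolev norm yield solutions on $[0,T]$, and these depend continuously on the data. If $T^*<\infty$, then $\sup_{t<T^*}\|\rho(t)\|_\infty=\infty$.
\end{proposition}

\begin{proof}
This is the usual energy method. Let $k>d/2+1$ be an integer and $X=\|\rho\|_{H^k}^2+\|c\|_{H^{k+1}}^2$. Apply a derivative of order at most $k$ to \eqref{KSa}. Apart from the transport term, the nonlinearity produces products of derivatives of $\rho$ and of $D^2c$, of total order at most $k$. By Moser's inequality their $L^2$ norm is at most $C(\|\rho\|_\infty\|c\|_{H^{k+2}}+\|D^2c\|_\infty\|\rho\|_{H^k})$. The dissipation in \eqref{KSb} absorbs $\|c\|_{H^{k+2}}$, so that
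\begin{equation}\label{energy}
X'+\|c\|_{H^{k+2}}^2\leq C\left(1+\|\rho\|_\infty^2+\|D^2c\|_\infty\right)X\,.
\end{equation}
This gives existence by vanishing viscosity, on a time interval independent of $k$. The same computation applies to the difference of two solutions, using the $H^{k+1}$ norm of one of them. It gives uniqueness and continuous dependence. Sign and mass are preserved because \eqref{KSa} is a Fokker-Planck equation with a smooth Lipschitz drift.

Let $g_\sigma$ be the heat kernel. We have $\|D^2g_\sigma*\rho\|_\infty\leq C\min(\sigma^{-1}\|\rho\|_\infty,\sigma^{-1/2}\|\nabla\rho\|_\infty)$. If $T^*<\infty$ and $\rho$ is bounded, Duhamel's formula gives $\|D^2c(t)\|_\infty\leq C\log(e+\sup_{[0,t]}X)$. Then \eqref{energy} keeps $X$ bounded, which is a contradiction.
\end{proof}

Let $\omega_d=|S^{d-1}|$. The instantaneous field is
\[
\nabla w(t)=\int_0^\infty\nabla g_\sigma*\rho(t)\,d\sigma=-\frac{x}{\omega_d|x|^d}*\rho(t)\,.
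\]
By Duhamel's formula the \emph{lag} $E=\nabla c-\nabla w$ is the sum of
\begin{equation}\label{lag}
E_1=e^{-\gamma t}g_t*\nabla c_0\,,\qquad E_2=-g_t*\nabla w(t)\,,\qquad E_3=\int_0^t\nabla g_\sigma*\left(e^{-\gamma\sigma}\rho(t-\sigma)-\rho(t)\right)d\sigma\,.
\end{equation}
To estimate $E_3$ we use the equation of the cells. For any Schwartz function $k$, integrating the derivative of $\sigma\mapsto e^{-\gamma\sigma}\int k\rho(t-\sigma)$ gives
\begin{equation}\label{incr}
\left|\int k\left(e^{-\gamma\sigma}\rho(t-\sigma)-\rho(t)\right)\right|\leq\sigma\sup_{[0,t]}\left(\int\left(\gamma|k|+|\Lambda^\alpha k|\right)\rho+\left|\int\rho\,\nabla c\cdot\nabla k\right|\right).
\end{equation}
We always work with times $t\leq1$ such that $\gamma t^{\alpha/2}\leq1$. For the kernels used below, the term $\gamma|k|$ then obeys the same bounds as $|\Lambda^\alpha k|$.

\subsection{The lag in one dimension}

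\begin{lemma}[Bounded drift]\label{lem:1d}
Let $d=1$ and $0<\alpha<2$. There is $T_0=T_0(\alpha,\gamma,M)>0$ such that for $t<\min(T_0,T^*)$,
\[
\|\partial_xc\|_\infty\leq V:=2(B+M)+1\,,\qquad\|E_3\|_\infty\leq CM\left(t^{1-\alpha/2}+V\sqrt t\right),\qquad\|\partial_x(E_1+E_2)\|_\infty\leq B+\frac{CM}{\sqrt t}\,.
\]
If $\alpha\geq1$ and $Q=\sup_{[0,t]}\|\rho\|_\infty$, then also $-\partial_{xx}^2c\leq\rho+B+C(\alpha,M,B)\,Q^{\alpha/2}$.
\end{lemma}

\begin{proof}
Let $V_t=\sup_{[0,t]}\|\partial_xc\|_\infty$. For $k=g_\sigma'(x-\cdot)$ we have $\|\Lambda^\alpha k\|_\infty\leq C\sigma^{-1-\alpha/2}$ and $\|k'\|_\infty\leq C\sigma^{-3/2}$. Thus \eqref{incr} gives $\|E_3\|_\infty\leq CM(t^{1-\alpha/2}+V_t\sqrt t)$, which is at most $(1+V_t)/2$ if $T_0$ is small. Since $|E_1|\leq B$ and $|\partial_xw|+|E_2|\leq M$, we get $V_t\leq V$. The third bound follows from $|\partial_xE_1|\leq B$ and $\partial_xE_2=g_t*\rho(t)$.

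Next we take $k=g_\sigma''(x-\cdot)$ in \eqref{incr}, and estimate the kernels either in $L^1$ or in $L^\infty$:
\[
|\partial_xE_3|\leq C\int_0^t\left(\sigma^{-\alpha/2}+V\sigma^{-1/2}\right)\min\left(Q,M\sigma^{-1/2}\right)d\sigma\,.
\]
The minimum is at most $Q^{\alpha/2}(M\sigma^{-1/2})^{1-\alpha/2}$, and the resulting integral converges for $1\leq\alpha<2$. We conclude with $\partial^2_{xx}w=-\rho$ and $\partial_xE_2\geq0$.
\end{proof}

\subsection{\emph{A priori} bounds on the density}

When $\alpha=1$, a concentrated mass must have sent a fixed amount of cells to every larger dyadic scale. A similar use of long jumps underlies the H\"older estimates of \cite{S}.

\begin{lemma}[No concentration]\label{lem:noconc}
Let $d=\alpha=1$, $T^*<\infty$ and $|\partial_xc|\leq V$ on $[0,T^*)$. For every $\varepsilon>0$ there is $r>0$ such that, for $T^*/2\leq t<T^*$, every interval of length $2r$ carries mass less than $\varepsilon$.
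\end{lemma}

\begin{proof}
Suppose that $[-r,r]$ carries mass at least $\varepsilon$ at such a time $t$. Let $R\geq r$, and let $\psi$ be a smooth cut-off equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then $|\frac d{dt}\int\psi(x/R)\rho|\leq C_1/R$ with $C_1=C(1+V)M$. Put $\ell=\varepsilon/(2C_1)$ and assume $\ell R\leq T^*/2$. The interval $[-2R,2R]$ then carries mass at least $\varepsilon/2$ during $[t-\ell R,t]$.

Fix a nonzero $\eta\in C_c^\infty((3,6))$ with $0\leq\eta\leq1$, and let $\eta_R=\eta(\cdot/R)$. On $[-2R,2R]$ we have $-\Lambda(\eta_R^2)\geq\nu/R$ for some $\nu>0$. Everywhere we have $-\Lambda(\eta_R^2)\geq-2\eta_R\Lambda\eta_R\geq-C\eta_R/R$. Hence $f=\int\eta_R^2\rho$ satisfies
\[
Rf'\geq\nu\varepsilon/2-C(1+V)\sqrt{Mf}\qquad\text{on }[t-\ell R,t]\,.
\]
It follows that $f(t)\geq f_0>0$, where $f_0$ depends only on $\varepsilon,V,M$. The intervals $(3R,6R)$ with $R=2^jr$ are disjoint. So there are at most $M/f_0$ integers $j\geq0$ with $2^jr\ell\leq T^*/2$, and this bounds $r$ from below. The argument is invariant under translations.
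\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Assume $T^*<\infty$. As $T_0$ does not depend on $B$, we may shift the origin of time so that $T^*\leq T_0$. Let $Q$ be large, and let $t$ be the first time at which $\rho$ takes the value $Q$, say at the point $x$. Then $t\geq T^*/2$, $\partial_t\rho\geq0$ and $\partial_x\rho=0$ there. Lemma \ref{lem:1d} gives
\[
\Lambda^\alpha\rho(t,x)\leq Q\left(Q+B+CQ^{\alpha/2}\right)\leq2Q^2\,.
\]
We now bound the left side from below, in the manner of \cite{CV}. Let $h=\varepsilon/Q$, and suppose that $[x-2h,x+2h]$ carries mass at most $\varepsilon$. Keeping only the jumps of length between $h$ and $2h$, we find
\[
\Lambda^\alpha\rho(t,x)\geq C_{1,\alpha}(2h)^{-1-\alpha}(2hQ-\varepsilon)=C_{1,\alpha}2^{-1-\alpha}\varepsilon^{-\alpha}Q^{1+\alpha}\,.
\]
If $\alpha>1$ we take $\varepsilon=M$. If $\alpha=1$ we fix $\varepsilon<C_{1,1}/8$, which Lemma \ref{lem:noconc} allows for large $Q$. In both cases the two bounds are incompatible for large $Q$.
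\end{proof}

\section{Blow-up of concentrated data: proof of Theorem \ref{th:conc}}\label{sec:BU}

\subsection{The line}

We use a two-point version of the moment of \cite{BC}, which removes the need for symmetry.

\begin{proof}[Proof of Theorem \ref{th:conc} (i)]
Let $\phi(z)=e^{-|z|/h}$ and
\[
Y(t)=\frac1{M^2}\iint\phi(x-y)\rho(t,x)\rho(t,y)\,dxdy\,.
\]
Then $Y\leq1$ and $Y(0)\geq Y_0:=\theta^2/e$. Symmetrization gives
\[
M^2Y'=\iint\Big[-2(\Lambda^\alpha\phi)(x-y)+\phi'(x-y)\big(\partial_xc(x)-\partial_xc(y)\big)\Big]\rho(x)\rho(y)\,dxdy\,.
\]
Let $n(x,y)$ be the mass between $x$ and $y$. The field $\partial_xw$ contributes $h^{-1}\iint\phi\,n\,\rho\rho$. For $q>0$ the set $\{n\leq q\}$ has $\rho\otimes\rho$-measure at most $2qM$. Choosing $q=MY/4$, we get
\[
\iint\phi\,n\,\rho\rho\geq q\,(M^2Y-2qM)=M^3Y^2/8\,.
\]
Since $\alpha<1$ we have $|\Lambda^\alpha\phi|\leq Ch^{-\alpha}$. We also have $|\phi'|\leq1/h$ and $|z\phi'(z)|\leq1$. Lemma \ref{lem:1d} thus yields
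\[
Y'\geq\frac M{8h}Y^2-\eta(t)\,,\qquad\eta(t)=Ch^{-\alpha}+\frac{CM}h\left(t^{1-\alpha/2}+V\sqrt t\right)+B+\frac{CM}{\sqrt t}\,.
\]
Let $t_1=32h/(MY_0^2)\leq240h/(\theta^4M)$. As $h\to0$ we have $t_1\to0$ and $\int_0^{t_1}\eta\to0$. Choose $h_0$ so that $t_1<T_0$ and $\int_0^{t_1}\eta\leq Y_0/2$ for $h\leq h_0$. If $T^*>t_1$, then $Y\geq Y_0/2$ on $[0,t_1]$. Integrating once more gives $Y(t_1)\geq Y_0/2+1$, which is impossible.
\end{proof}

\subsection{Radial solutions}

From now on $d\geq2$ and the solution is radial. We write $r=|x|$ and $m(t,r)=\int_{B_r}\rho(t)$, so that $\nabla w=-m\,x/(\omega_dr^d)$. We fix $\kappa$ with $\max(1,\alpha)<\kappa\leq2$, and we work under the hypothesis
\begin{equation}\label{H}
T<T^*\,,\qquad m(t,r)\leq A\,r^{d-\kappa}\quad\text{for all }r>0\,,\ 0\leq t\leq T\,.
\end{equation}
In this subsection the constants $C,C_0,C_1,\nu,\varepsilon_0,\varepsilon_*,L$ depend only on $d,\alpha,\kappa$. The next estimate is the core of the paper.

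\begin{proposition}[The lag is of lower order]\label{prop:lag}
There are $C_0,\varepsilon_0>0$ with the following property. Let $A>0$, with $A\leq\varepsilon_0$ if $\kappa=2$. There is $T_0=T_0(d,\alpha,\kappa,\gamma,A,B)>0$ such that \eqref{H} with $T\leq T_0$ implies
\begin{equation}\label{lagbound}
|E(t,x)|\leq C_0\,r\left(B+A(r^2+t)^{-\kappa/2}+A^2r^{2-2\kappa}\right),\qquad0<t\leq T\,.
\end{equation}
\end{proposition}

\begin{proof}
The fields $E_1$ and $E_2$ vanish at the origin. Hence $|E_1|\leq B\min(1,r)$. From $|\nabla w|\leq CAr^{1-\kappa}$ we get $|E_2|\leq CAr^{1-\kappa}$ and $|\nabla E_2|\leq CAt^{-\kappa/2}$. Hence $|E_2|\leq CAr(r^2+t)^{-\kappa/2}$. It remains to treat $E_3$. We introduce
\[
v(r)=r^{1-\kappa}+T^{(1-\kappa)/2}\,,\qquad V=\sup_{t\leq T,\ x\neq0}\frac{|\nabla c(t,x)|}{v(|x|)}<\infty\,.
\]

\paragraph{Mass near a point.} For all $s>0$, the mass in the ball $B_s(x)$ is at most $CAs^{d-1}(s+r)^{1-\kappa}$. For $s\geq r/4$ this follows directly from \eqref{H}. For $s<r/4$, the ball $B_{2r}$ contains at least $(r/s)^{d-1}/C$ disjoint rotated copies of $B_s(x)$, all with the same mass. Set $P(y)=1+|x-y|/s$. Summing over dyadic shells around $x$, we obtain
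\begin{equation}\label{Pmass}
\int P(y)^{-d}\rho(y)\,dy\leq CAs^{d-1}(s+r)^{1-\kappa}\,.
\end{equation}

\paragraph{The test function.} Fix $x\neq0$ and $\sigma=s^2\leq T$. If $s\leq r$, let $k(y)$ be a component of $\nabla g_\sigma(x-y)$. If $s>r$, let it be a component of $\nabla g_\sigma(x-y)-\nabla g_\sigma(-y)$. The subtracted term integrates to zero against an even density, so it does not affect \eqref{lag}. Put $q=\min(1,r/s)$. Scaling, together with the mean value theorem when $s>r$, gives
\[
\gamma|k|+|\Lambda^\alpha k|\leq Cq\,s^{-d-1-\alpha}P^{-d}\,,\qquad|\nabla k|+s|D^2k|\leq Cq\,s^{-d-2}P^{-d-1}\,.
\]
The field $\rho\nabla c$ is odd. In $\int\rho\nabla c\cdot\nabla k$ we may therefore replace $\nabla k(y)$ by $\nabla k(y)-\nabla k(0)$ on the ball $B_s$ centered at the origin. Since $P$ varies by a bounded factor on this ball, we gain a factor $\min(1,|y|/s)$. Using $1<\kappa\leq2$ and $s+r\leq(s+|y|)P(y)$, we have
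\[
\min(1,|y|/s)\,v(|y|)\leq Cv(s+|y|)\leq CP(y)\,v(s+r)\,.
\]
By \eqref{Pmass}, the supremum in \eqref{incr} is thus at most
\[
CAq\,(s+r)^{1-\kappa}\left(s^{-2-\alpha}+Vs^{-3}v(s+r)\right).
\]

\paragraph{Summation over the scales.} Since $\sigma\,d\sigma=2s^3ds$, we arrive at
\[
|E_3|\leq CA\int_0^{\sqrt T}\min(1,r/s)\,(s+r)^{1-\kappa}\left(s^{1-\alpha}+Vv(s+r)\right)ds\,.
\]
If $r\leq\sqrt T$, then $v(s+r)\leq C(s+r)^{1-\kappa}$. The range $s<r$ contributes at most $CA(r^{\kappa-\alpha}+V)r^{3-2\kappa}$. In the range $s>r$ we use $s^{-\alpha}\leq T^{(\kappa-\alpha)/2}s^{-\kappa}$ and $r\int_r^\infty s^{1-2\kappa}ds=Cr^{3-2\kappa}$. If $r>\sqrt T$, the integral is at most $Cr^{1-\kappa}(T^{1-\alpha/2}+VT^{1-\kappa/2})$. In both cases,
\begin{equation}\label{E3}
|E_3|\leq CA\left(T^{(\kappa-\alpha)/2}+V\right)r^{1-\kappa}\min(r,\sqrt T)^{2-\kappa}\,.
\end{equation}
Adding the bounds on $\nabla w$, $E_1$ and $E_2$, we find
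\[
V\leq CA+BT^{(\kappa-1)/2}+CAT^{1-\kappa/2}\left(T^{(\kappa-\alpha)/2}+V\right).
\]
We choose $T_0$, and $\varepsilon_0$ when $\kappa=2$, so that $CAT_0^{1-\kappa/2}\leq1/2$ and $T_0^{(\kappa-\alpha)/2}+BT_0^{(\kappa-1)/2}\leq A$. Then $V\leq CA$, and \eqref{E3} gives $|E_3|\leq CA^2r^{3-2\kappa}$.
\end{proof}

The moment method now shows that a solution which obeys \eqref{H} cannot come close to saturating it at a small scale.

\begin{lemma}[The rescaled moment]\label{lem:moment}
There are $L>0$ and $0<\varepsilon_*\leq\varepsilon_0$ with the following property. Let $A>0$, with $A\leq\varepsilon_*$ if $\kappa=2$. There is $R_0=R_0(d,\alpha,\kappa,A,B)>0$ such that \eqref{H} with $T\leq T_0$ implies
\[
m(t_0,R)<\tfrac12AR^{d-\kappa}\qquad\text{whenever}\quad R\leq R_0\,,\quad0\leq t_0\leq T-LR^\kappa/A\,.
\]
\end{lemma}

\begin{proof}
Let $\psi=e^{-r^2/R^2}$ and $I=\int\psi\rho\,dx=2R^{-2}\int_0^\infty m\,r\psi\,dr$. We have
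\[
I'=\int\rho\,\nabla\psi\cdot\nabla w-\int\rho\,\Lambda^\alpha\psi+\int\rho\,\nabla\psi\cdot E\,.
\]
An integration by parts and the Cauchy-Schwarz inequality give, for some $\nu>0$,
\[
\int\rho\,\nabla\psi\cdot\nabla w=\frac1{\omega_dR^2}\int_0^\infty r^{2-d}\psi\,\partial_r(m^2)\,dr\geq\frac2{\omega_dR^4}\int_0^\infty m^2r^{3-d}\psi\,dr\geq\nu R^{-d}I^2\,.
\]
By \eqref{lagbound} and $\kappa\leq2$,
\[
|\Lambda^\alpha\psi|+|\nabla\psi||E|\leq\eta(t)\,(1+r/R)^{-d}\,,\qquad\eta(t)=C\left(R^{-\alpha}+B+A(R^2+t)^{-\kappa/2}+A^2R^{2-2\kappa}\right).
\]
Moreover \eqref{H} gives $\int(1+r/R)^{-d}\rho\leq CAR^{d-\kappa}$. After enlarging the constant in $\eta$, the quantity $Y=I/(AR^{d-\kappa})$ satisfies
\[
Y\leq C_1\,,\qquad Y'\geq\nu AR^{-\kappa}Y^2-\eta(t)\,.
\]
Set $L=145\,C_1/\nu$ and $t_1=LR^\kappa/A$. Then
\[
\int_{t_0}^{t_0+t_1}\eta\leq CL\left(\frac{R^{\kappa-\alpha}+BR^\kappa}A+AR^{2-\kappa}\right)+CA\int_0^{t_1}\frac{dt}{(R^2+t)^{\kappa/2}}\,.
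\]
If $\kappa<2$, the right side tends to $0$ with $R$. If $\kappa=2$, it tends to $CA(L+\log(1+L/A))$, which is small with $A$. So we can choose $\varepsilon_*$ and $R_0$ to make it at most $1/12$.

Suppose that $m(t_0,R)\geq\frac12AR^{d-\kappa}$. Then $Y(t_0)\geq1/(2e)>1/6$, so $Y\geq1/12$ on $[t_0,t_0+t_1]$. It follows that $Y(t_0+t_1)\geq\nu L/144>C_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conc} (ii)]
For $d=\kappa=2$ and $A=M$, the bound in \eqref{H} follows from conservation of mass. Reduce $R_0$ so that $LR_0^2/M\leq T_0$. If $T^*>T:=LR^2/M$, Lemma \ref{lem:moment} with $t_0=0$ gives $m(0,R)<M/2$, contrary to the assumption.
\end{proof}

\section{Blow-up in any dimension: proof of Theorem \ref{th:any}}\label{sec:any}

In this section $\max(1,\alpha)<\kappa<1+\alpha/2$. In particular $\kappa<2\leq d$ and $0<2\kappa-2<\alpha$. Lemma \ref{lem:moment} says nothing about large scales, nor about times close to $T$. We cover both with a barrier, which expresses that long jumps empty a small core in finite time. Comparison arguments for the radial mass were used for $\tau=0$ in \cite{BKZ}.

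Let $a=m/(\omega_dr^d)$. Then $\nabla w=-ax$ and $\rho=\nabla\cdot(ax)=da+r\partial_ra$. We regard $a$ as a smooth bounded radial function on $\R^{d+2}$, and we write $\Lambda^\alpha_{d+2}$ for the fractional Laplacian there. We need two classical facts; see for instance \cite{DKK}.

The first one is Bochner's relation $\Lambda^\alpha(ax)=x\,\Lambda^\alpha_{d+2}a$. It applies here because the Fourier transform of $a$ in $\R^{d+2}$ is a constant multiple of $\hat\rho/|\xi|^2$, which is integrable against any polynomial. Writing $E=-\beta x$ with a scalar function $\beta$, equation \eqref{KSa} becomes
\begin{equation}\label{eqa}
\partial_ta+\Lambda^\alpha_{d+2}a=(da+r\partial_ra)(a+\beta)\,.
\end{equation}
The second fact is that for $0<s<d+2-\alpha$ and $r>0$,
\begin{equation}\label{power}
\Lambda_{d+2}^\alpha r^{-s}=\nu_s\,r^{-s-\alpha}\,,\qquad\nu_s=2^\alpha\frac{\Gamma(\frac{s+\alpha}2)\,\Gamma(\frac{d+2-s}2)}{\Gamma(\frac s2)\,\Gamma(\frac{d+2-s-\alpha}2)}>0\,.
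\end{equation}
Since $\alpha<2\leq d$, both $s=\alpha$ and $s=d$ are allowed. We set
\[
\nu_*=\min(\nu_\alpha,\nu_d,1)\,,\qquad\varepsilon=\frac{\nu_*}{6d}\,,\qquad\theta=\frac d{d+\alpha}\,.
\]

\begin{lemma}[A small core evaporates]\label{lem:barrier}
Let $A>0$ and $K\geq1$. There is $T_1=T_1(d,\alpha,\kappa,\gamma,A,B,K)\in(0,T_0]$ with the following property. Assume \eqref{H} with $T\leq T_1$, and $a(0,r)\leq K+\mu_0r^{-d}$ for some $\mu_0\geq0$. Then for $t\leq T$ and $r>0$,
\[
a(t,r)\leq2\left(\varepsilon r^{-\alpha}+\mu(t)r^{-d}+K\right),\qquad\mu(t)=\left(\mu_0^{1-\theta}-\tfrac12\nu_*(1-\theta)t\right)_+^{1/(1-\theta)}.
\]
\end{lemma}

\begin{proof}
Since $0<2\kappa-2<\alpha$, estimate \eqref{lagbound} and Young's inequality give
\[
|\beta|\leq\varepsilon r^{-\alpha}+b(t)\,,\qquad b(t)=C(d,\alpha,\kappa,A,B)\left(1+t^{-\kappa/2}\right).
\]
The function $b$ is integrable near $0$. Define
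\[
\ell(t)=\exp\int_0^t\big(1+d(5K+b)\big)\,,\qquad p=\varepsilon r^{-\alpha}+\mu(t)r^{-d}\,,\qquad\bar a=\ell\,(p+K)\,,
\]
and choose $T_1$ so that $\ell(T_1)\leq2$. We claim that $a<\bar a$.

This holds at $t=0$. It also holds for small $r$ and for large $r$, uniformly on $[0,T]$, because $a$ is bounded and $a\leq M/(\omega_dr^d)$. If the claim fails, there is a first contact at some $t>0$ and $r>0$. At this point
\[
a=\bar a\,,\qquad\partial_ra=\partial_r\bar a\,,\qquad\partial_ta\geq\partial_t\bar a\,,\qquad\Lambda^\alpha_{d+2}a\geq\Lambda^\alpha_{d+2}\bar a\geq\nu_*\ell\,r^{-\alpha}p\,.
\]
The term $r^{-d}$ drops out of $d\bar a+r\partial_r\bar a$, so that $0\leq d\bar a+r\partial_r\bar a\leq d\ell(\varepsilon r^{-\alpha}+K)$. Also $\bar a+|\beta|\leq3p+2K+b$. Dividing \eqref{eqa} by $\ell$, we obtain
\begin{align*}
\frac{\ell'}\ell(p+K)+\mu'r^{-d}+\nu_*r^{-\alpha}p&\leq d(\varepsilon r^{-\alpha}+K)(3p+2K+b)\\
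&\leq3d\varepsilon\,r^{-\alpha}p+d(5K+b)(p+K)\,.
\end{align*}
By the choice of $\ell$ and $\varepsilon$, this reduces to $p+K+\frac12\nu_*r^{-\alpha}p\leq-\mu'r^{-d}$. Since $K\geq1\geq\nu_*$ and $p>\mu r^{-d}$, it follows that
\[
-\mu'>\tfrac12\nu_*\left(r^d+\mu r^{-\alpha}\right)\geq\tfrac12\nu_*\,(r^d)^{1-\theta}(\mu r^{-\alpha})^\theta=\tfrac12\nu_*\mu^\theta\,.
\]
This contradicts $\mu'=-\frac12\nu_*\mu^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:any}]
Let $N(\rho)=\sup_{r>0}r^{\kappa-d}\int_{B_r}|\rho|$. We have $N(\rho)\leq C\|\rho\|_{d/\kappa}$ with $d/\kappa>1$. So $N$ is continuous for uniform convergence among densities of bounded mass.

\paragraph{A path of data.} Let $M$ be the mass of $\bar\rho$, and set
\[
K=1+\|\bar\rho\|_\infty\,,\qquad A=4\max\left(2\omega_d(\varepsilon+K),M\right).
\]
Then $N(\bar\rho)\leq A/4$. Fix $0<T\leq\min(T_1,\delta)$ so small that the solution starting from $(\bar\rho,c_0)$ lives beyond $T$ and satisfies $N<A$ on $[0,T]$.

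Take a radial $\chi_1\in C_c^\infty(B_1)$, nonnegative and of mass $1$, and put $\chi=2Ah^{-\kappa}\chi_1(\cdot/h)$. Then $N(\chi)\geq2A$, while $\|\chi\|_1=2Ah^{d-\kappa}$ tends to $0$ with $h$. We take $h$ so small that $\|\chi\|_1\leq\min(M,\delta/2)$, and consider
\[
\rho_0^\lambda=\left(1-\lambda\frac{\|\chi\|_1}M\right)\bar\rho+\lambda\chi\,,\qquad0\leq\lambda\leq1\,.
\]
These densities are nonnegative, have mass $M$, and lie within $\delta$ of $\bar\rho$ in $L^1$. They satisfy the initial condition of Lemma \ref{lem:barrier} with $\mu_0=\|\chi\|_1/\omega_d$. Let $\rho^\lambda$ be the corresponding solutions and $T^*_\lambda$ their lifespans.

\paragraph{A gap for the Morrey norm.} We claim that for $h$ small enough, and for every $\lambda$,
\begin{equation}\label{gap}
T^*_\lambda>T\ \text{ and }\ \sup_{[0,T]}N(\rho^\lambda)\leq A\qquad\Longrightarrow\qquad\sup_{[0,T]}N(\rho^\lambda)\leq A/2\,.
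\end{equation}
The assumption is \eqref{H}. We use Lemma \ref{lem:barrier} for $r\leq1$, and $m\leq M$ for $r\geq1$. By the choice of $A$ this gives
\[
m(t,r)\leq\tfrac14Ar^{d-\kappa}+2\omega_d\,\mu(t)\,.
\]
Suppose that $m(t,r)>\frac12Ar^{d-\kappa}$ at some point. Then $Ar^{d-\kappa}<8\omega_d\mu(t)$, and in particular $\mu(t)>0$. Therefore
\[
r^{d-\kappa}<\frac{8\omega_d\mu_0}A\,,\qquad t<\frac{2\mu_0^{1-\theta}}{\nu_*(1-\theta)}\,.
\]
Now $\mu_0\to0$ as $h\to0$, whereas $A$, $T$, $L$ and $R_0$ do not depend on $h$. For small $h$ we thus have $r\leq R_0$ and $t+Lr^\kappa/A\leq T$. This contradicts Lemma \ref{lem:moment}, and \eqref{gap} is proved.

\paragraph{The borderline solution.} Let $S$ be the set of $\lambda\in[0,1]$ such that $T^*_\lambda>T$ and $\sup_{[0,T]}N(\rho^\lambda)<A$. It is open in $[0,1]$ by Proposition \ref{prop:local}. It contains $0$ by the choice of $T$. It does not contain $1$, because $N(\rho_0^1)\geq2A$. Let $\lambda_*>0$ be the smallest point outside $S$.

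By \eqref{gap} we have $N(\rho^\lambda)\leq A/2$ on $[0,T]$ for all $\lambda<\lambda_*$. By continuous dependence, $N(\rho^{\lambda_*}(t))\leq A/2$ for all $t\leq T$ with $t<T^*_{\lambda_*}$. If $T^*_{\lambda_*}>T$, this would put $\lambda_*$ in $S$. Hence $T^*_{\lambda_*}\leq T\leq\delta$, and $\rho_0=\rho_0^{\lambda_*}$ has all the required properties.
\end{proof}

\begin{remark}[On the limit $\alpha\nearrow2$]
The proof degenerates in two ways. The interval $(\alpha,1+\alpha/2)$ closes, so there is no longer a range of densities for which attraction beats diffusion while the lag stays negligible. Moreover $\nu_d\to0$ in \eqref{power}, so the evaporation of the core is lost. This is consistent with the absence of blow-up for small mass when $\alpha=d=2$.
\end{remark}

\begin{remark}[What is not proved]
The criteria of Theorem \ref{th:conc} persist under small perturbations of the data, which must be radial when $d=2$. Theorem \ref{th:any} gives a dense set of radial data, and we do not know whether the set of such data has nonempty interior when $d\geq3$. Non-radial blow-up for $d\geq2$ and the rate of blow-up are not addressed here.
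\end{remark}

\end{document}
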